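\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,natbib,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}

\title{Prior-Independent Optimal Auctions for Consumer Surplus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planner allocates one good between two bidders. She can screen them with payments, but payments are wasted, so she maximizes consumer surplus. Values are independent draws from a common distribution about which she knows nothing. She evaluates a dominant-strategy mechanism by the fraction of the Bayesian optimum that it guarantees across all distributions. The best possible fraction was known only to lie between $0.75$ and about $0.994$. I show that it lies between $0.7600$ and $0.7609$, and that it is attained by a \textit{second-price auction with a random handicap}. An explicit auction of this form guarantees $0.76$.
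\end{abstract}
\newpage

\section{Introduction}
Many goods are rationed by waiting time, paperwork or other costly effort. Such payments reveal who values the good most, but nobody collects them. The Bayesian theory of this problem is well understood \citep{hr08}, and its advice depends heavily on the value distribution. A free lottery is optimal when the hazard rate increases, and a second-price auction is optimal when it decreases. In general, the optimal mechanism pools values within intervals that are tailored to the distribution.

A planner who does not know the distribution cannot follow this advice. She can instead look for one mechanism that earns a large fraction of the Bayesian optimum whatever the distribution is. Finding the largest such fraction has been an open problem even for one good and two bidders with independently and identically distributed (i.i.d.) values. The ratio auction of \citet{hr14} guarantees $3/4$, and \citet{hj21} show that no mechanism guarantees more than about $0.994$. To my knowledge, these are the best previous bounds.

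I study this two-bidder problem. The planner chooses any dominant-strategy mechanism with non-negative payments. Nature then chooses any value distribution with a finite mean. The resulting consumer surplus is compared with that of the best Bayesian mechanism for the chosen distribution.

The main result (Theorem \ref{t1}) has three parts. First, a \textit{second-price auction with a random handicap} is optimal among all dominant-strategy mechanisms. In this auction a fair coin selects one bidder, whose bid is multiplied by a random factor before the two bids are compared. Second, an explicit such auction guarantees $76\%$ of the optimum, so the ratio auction of \citet{hr14} is not optimal. Third, no mechanism guarantees $76.09\%$. In the language of approximation factors, the known range $[1.006,\,1.334]$ shrinks to $[1.3142,\,1.3158]$. The theorem thus identifies the optimal format exactly and the optimal guarantee to within $0.0009$. It does not identify the exact optimal distribution of the handicap.

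The argument follows a plan that \citet{zhang22} uses for revenue maximization with a known mean. He bounds all mechanisms from above with a distribution that leaves the seller indifferent. He bounds a randomized second-price auction from below by writing its revenue as a quadratic functional of the distribution, adding a Lagrange multiplier, and minimizing pointwise. Both halves need changes here.

Consider first the upper bound. For consumer surplus, the distribution that leaves the planner indifferent is the exponential. It proves nothing by itself, since a lottery is already optimal for it. However, a planner who does not know the scale of values can use only the \textit{ratio} of the bids. I construct a four-point distribution whose bid ratio is so uninformative that no handicap improves on the lottery. A planner who knew the scale would earn over $31\%$ more.

For the lower bound, the surplus of a handicap auction is again quadratic in the distribution, but two obstacles arise. The integrand links the distribution at two different values, and the benchmark is itself the value of an optimization problem. I therefore minimize along each geometric progression of values, rather than at each value. Multipliers on the benchmark's feasibility constraints cut the progression into blocks, and one more multiplier decouples the blocks. What remains is the sign of two quadratic forms in two variables.

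Related work is reviewed next. Section \ref{s2} sets up the model, Section \ref{s3} states and proves the theorem, Section \ref{s4} gives extensions, and Section \ref{s5} concludes.

\subsection{Related Work}
The first related literature studies allocation with wasteful payments. \citet{hr08} characterize the Bayesian optimum by ironing the inverse hazard rate, in the manner of \citet{myerson}. See also \citet{condorelli} and \citet{ck}. \citet{ess} and \citet{clw} give approximation guarantees with many goods.

The closest papers are \citet{hr14} and \citet{hj21}. The former introduces ratio auctions, which run a fair lottery when the bids are close and a biased lottery otherwise. It shows that ratio $2$ and bias $3/4$ are optimal against a benchmark that must be approximated at every value profile. My explicit mechanism belongs to this family, with ratio $12/5$ and bias $19/25$. The new element is the analysis, which must use independence because no profile-by-profile comparison with their benchmark can exceed $3/4$. \citet{hj21} prove impossibility results from mixtures of i.i.d.\ distributions that a designer cannot tell apart from less favorable mixtures. My four-point distribution with an unknown scale is in the same spirit, but it is chosen to meet the lower bound almost exactly.

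The second related literature studies prior-independent revenue maximization; see \citet{fils}, \citet{ab}, \citet{hjl20,hjl25}, \citet{anun} and the survey by \citet{hartline26}. These papers impose regularity or a monotone hazard rate, whereas I impose no shape restriction. The idea of reducing to scale-free mechanisms is due to \citet{ab}, and \citet{hjl25} and \citet{anun} strengthen it. Proposition \ref{p2} is the counterpart of these reductions for consumer surplus.

Finally, the method comes from work on robust auctions with i.i.d.\ bidders. Besides \citet{zhang22}, this includes \citet{abb} on minimax regret and \citet{bctyz} on maxmin revenue. These papers find second-price auctions with random reserves. Here the scale of values is unknown, and a random handicap takes the place of the random reserve.

\section{Model}\label{s2}
\subsection{Information}
A planner has one good, and there are two bidders $i\in\{1,2\}$. Their values $v_1$ and $v_2$ are independent draws from a distribution $F$ on $[0,\infty)$. I write $S(t)=\Pr(v_i>t)$ for its tail and $\mu=\int_0^\infty S(t)\,dt$ for its mean. The planner knows only that $F$ belongs to the set $\mathcal{F}$ of distributions with $0<\mu<\infty$. For $\alpha>0$, $F^\alpha$ denotes the distribution of $\alpha v_i$.

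\subsection{Mechanism}
A \textit{mechanism} $\M$ consists of measurable allocation rules $q_i:[0,\infty)^2\to[0,1]$ with $q_1+q_2\le1$ and measurable payment rules $t_i:[0,\infty)^2\to[0,\infty)$. Bidder $i$'s utility is $v_iq_i-t_i$. I require that truthful reporting be a dominant strategy and give non-negative utility at every profile.

A bidder with value zero then has utility zero. By the envelope theorem, $q_i$ is non-decreasing in $v_i$, and bidder $i$'s utility is $\int_0^{v_i}q_i(t,v_{-i})\,dt$. Conversely, every feasible monotone allocation rule can be implemented in this way. Consumer surplus is
\begin{equation}\label{cs}
\CS(\M,F)=E\Big[\sum_{i=1}^2\big(v_iq_i(v)-t_i(v)\big)\Big]=E\Big[\int_0^{v_1}q_1(t,v_2)\,dt+\int_0^{v_2}q_2(v_1,t)\,dt\Big].
\end{equation}

\subsection{Benchmark}
A \textit{Bayesian mechanism} for $F$ is defined in the same way, except that incentive compatibility and individual rationality need hold only in expectation over the other bidder's value. Let $\OPT(F)$ be the supremum of consumer surplus over Bayesian mechanisms for $F$. A lottery earns $\mu$, so $\mu\le\OPT(F)\le2\mu$. Rescaling a mechanism shows that $\OPT(F^\alpha)=\alpha\,\OPT(F)$.

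\subsection{Solution concept}
The \textit{guarantee} of a mechanism and the \textit{optimal guarantee} are
\[
\rho(\M)=\inf_{F\in\mathcal{F}}\frac{\CS(\M,F)}{\OPT(F)},\qquad \rho^*=\sup_{\M}\rho(\M).
\]
A mechanism is \textit{maxmin optimal} if $\rho(\M)=\rho^*$.

\section{Main Result}\label{s3}
I define a mechanism $\bar\M$ in Section \ref{s31} and a value distribution $\bar F$ in Section \ref{s32}. Section \ref{s33} states the theorem, and Section \ref{s34} proves it.

\subsection{Mechanism $\bar\M$}\label{s31}
The \textit{second-price auction with handicap} $r\in[1,\infty]$, denoted by $\A_r$, works as follows. A fair coin selects a bidder, whose bid is multiplied by $r$. The higher adjusted bid wins, and the winner pays her critical bid. Formally, with $j\ne i$,
\[
q_i(v)=\tfrac12\one\{v_i>v_j/r\}+\tfrac12\one\{v_i>rv_j\},
\]
where $v_j/\infty=0$ and $\infty\cdot0=0$. Thus $\A_1$ is the ordinary second-price auction, and $\A_\infty$ is a free lottery among the bidders with positive bids. For a probability distribution $H$ on $[1,\infty]$, the \textit{second-price auction with a random handicap} $\M_H$ draws $r$ from $H$ and runs $\A_r$.

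The mechanism $\bar\M$ uses the handicap
\[
r=\begin{cases}12/5&\text{with probability }13/25,\\ \infty&\text{with probability }12/25.\end{cases}
\]
In words, the good is allocated by a fair lottery if the bids are within a factor $12/5$ of each other. Otherwise, if both bids are positive, the higher bidder receives it with probability $19/25$ and the lower bidder with probability $6/25$.

\begin{lemma}\label{l1}
$\CS(\A_r,F)=2\mu-L_r(F)$, where
\[
L_r(F)=\Big(1+\frac1r\Big)E[\min\{v_1,rv_2\}].
\]
For finite $r$, $L_r(F)=(1+r)\int_0^\infty S(t)S(rt)\,dt$. Moreover, $L_\infty(F)=\mu S(0)\le\mu$, and $L_r(F)$ is continuous in $r$ on $[1,\infty]$.
\end{lemma}
\begin{proof}
Bidder 1's utility is $v_1-\frac12\min\{v_1,v_2/r\}-\frac12\min\{v_1,rv_2\}$. By symmetry,
\[
\CS(\A_r,F)=2\mu-E[\min\{v_1,v_2/r\}]-E[\min\{v_1,rv_2\}].
\]
For finite $r$, exchanging the bidders gives $E[\min\{v_1,rv_2\}]=rE[\min\{v_1,v_2/r\}]$. Independence gives $E[\min\{v_1,v_2/r\}]=\int_0^\infty S(t)S(rt)\,dt$. For $r=\infty$, the two minima are $0$ and $v_1\one\{v_2>0\}$. Continuity follows from dominated convergence.
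\end{proof}

\subsection{Value distribution $\bar F$}\label{s32}
The distribution $\bar F$ has four atoms:
\[
\begin{array}{l|cccc}
\text{value }x_k&8&29&74&187\\ \hline
\text{probability }f_k&0.841&0.108&0.041&0.010
\end{array}
\]
Its mean is $\bar\mu=14.764$.

\subsection{Formal statement: Theorem \ref{t1}}\label{s33}
\begin{theorem}\label{t1}
\leavevmode
\begin{enumerate}
\item[(i)] Some second-price auction with a random handicap is maxmin optimal.
\item[(ii)] $\rho(\bar\M)\ge0.76$.
\item[(iii)] $\rho^*<0.7609$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{t1}}\label{s34}
\subsubsection{Lower Bound on Surplus for $\bar\M$}
Throughout this subsection,
\[
h=\frac{12}{5},\qquad c=\frac{19}{13},\qquad w=\frac{11}{10}.
\]
The following lemma plays the role of the pointwise minimization.

\begin{lemma}\label{l2}
Let $b\ge0$ be an integer and let $u_0\ge u_1\ge\dots\ge u_{b+1}\ge0$. Then
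\[
(1+h)\sum_{n=0}^bh^nu_nu_{n+1}+wu_0^2-wh^{b+1}u_{b+1}^2\le c\,(u_0+u_{b+1})\sum_{n=0}^bh^nu_n.
\]
\end{lemma}
\begin{proof}
Write $g=u_0$ and $z=u_{b+1}$, and let $D$ be the left side minus the right side. For each $n\le b$, the inequality $(g-u_n)(u_{n+1}-z)\ge0$ gives
\begin{equation}\label{lin}
u_nu_{n+1}\le gu_{n+1}+zu_n-gz.
\end{equation}
Substituting \eqref{lin} into $D$ yields an upper bound that is affine in $(u_1,\dots,u_b)\in[z,g]^b$. The coefficient on $u_n$ is
\[
h^n\big[(1+1/h-c)g+(1+h-c)z\big],
\]
whose sign does not depend on $n$. The upper bound is therefore largest either when $u_1=\dots=u_b=g$ or when $u_1=\dots=u_b=z$. In both cases \eqref{lin} is an equality for every $n$. It suffices to show that $D\le0$ in these two cases.

Define the quadratic forms
\begin{align}
A&=-(c-w)g^2+(1+h-c)gz-whz^2\notag\\
 &=-\tfrac{47}{130}g^2+\tfrac{126}{65}gz-\tfrac{66}{25}z^2,\label{A}\\
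B&=-(c-1-1/h)g^2+(h-1/h-c)gz-w(h-1)z^2\notag\\
 &=-\tfrac{7}{156}g^2+\tfrac{407}{780}gz-\tfrac{77}{50}z^2.\label{B}
\end{align}
Both are non-positive, because
\[
\big(\tfrac{126}{65}\big)^2<3.76<3.81<4\cdot\tfrac{47}{130}\cdot\tfrac{66}{25},\qquad
\big(\tfrac{407}{780}\big)^2<0.273<0.276<4\cdot\tfrac{7}{156}\cdot\tfrac{77}{50}.
\]
Let $\tau=\sum_{n=0}^{b-1}h^n$, so that $h^b=1+(h-1)\tau$ and $\sum_{n=0}^bh^n=1+h\tau$.

If $u_1=\dots=u_b=g$, then
\begin{align*}
D&=(1+h)(\tau g^2+h^bgz)+wg^2-wh^{b+1}z^2-c(g+z)(1+h\tau)g\\
&=A+h\tau B\le0.
\end{align*}
If $u_1=\dots=u_b=z$, then
\begin{align*}
D&=(1+h)(gz+h\tau z^2)+wg^2-wh^{b+1}z^2-c(g+z)(g+h\tau z)\\
&=A+h\tau z\big[(1+h-c-w(h-1))z-cg\big].
\end{align*}
This is non-positive as well, since $z\le g$ and $1+h-c-w(h-1)=\frac{259}{650}<c$.
\end{proof}

\begin{proposition}\label{p1}
For every $F\in\mathcal{F}$, $\CS(\bar\M,F)\ge\frac{19}{25}\OPT(F)$.
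\end{proposition}
\begin{proof}
Fix $F$ and a Bayesian mechanism $\M$ for $F$. Let $Q_i(t)$ be the interim probability that bidder $i$ with value $t$ receives the good, and put
\[
y(t)=2-Q_1(t)-Q_2(t)\ge0.
\]

\textit{Step 1: constraints on the benchmark.} Incentive compatibility makes $y$ non-increasing. A bidder with value zero has utility zero, so the envelope theorem gives
\begin{equation}\label{bench}
\CS(\M,F)=\int_0^\infty S(t)\big(Q_1(t)+Q_2(t)\big)\,dt=2\mu-\int_0^\infty S(t)y(t)\,dt.
\end{equation}
The probability that the good goes to a bidder with value above $s$ is at most $2S(s)-S(s)^2$. Equivalently,
\begin{equation}\label{feas}
E\big[y(v_1)\one\{v_1>s\}\big]\ge S(s)^2\qquad\text{for all }s>0.
\end{equation}

\textit{Step 2: restriction to a geometric progression.} Fix $\theta>0$ and an integer $N\ge1$. For $0\le n\le N$, let $u_n=S(\theta h^n)$ and $y_n=y(\theta h^n)$. Set $u_{N+1}=0$ and $p_n=u_n-u_{n+1}$. For $n<N$, $p_n$ is the probability of $(\theta h^n,\theta h^{n+1}]$, and $p_N$ is the probability of $(\theta h^N,\infty)$. On the $n$th of these intervals $y\le y_n$. Hence \eqref{feas} implies
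\begin{equation}\label{dfeas}
\sum_{n=m}^Np_ny_n\ge u_m^2\qquad\text{for }0\le m\le N.
\end{equation}
I claim that
\begin{equation}\label{claim}
(1+h)\sum_{n=0}^Nh^nu_nu_{n+1}\le c\sum_{n=0}^Nh^nu_ny_n.
\end{equation}
This is trivial if $u_0=0$. Otherwise, dropping the indices with $u_n=0$ affects neither \eqref{dfeas} nor \eqref{claim}. In proving the claim I may therefore assume that $u_N>0$.

\textit{Step 3: multipliers.} This step is the ironing argument of \citet{myerson} and \citet{hr08}, applied to the progression. Partition $\{0,\dots,N\}$ into consecutive blocks, starting from $0$, as follows. Given the first index $a$ of a block, choose its last index $b$ to minimize
\[
\frac{\sum_{n=a}^bh^nu_n}{u_a-u_{b+1}}
\]
among the indices $b\in\{a,\dots,N\}$ with a positive denominator. The index $b=N$ always qualifies. Let $\lambda\ge0$ be the minimum, and set $\lambda_n=\lambda$ for $a\le n\le b$.

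By construction,
\begin{equation}\label{partial}
\sum_{n=a}^j(h^nu_n-\lambda p_n)\ge0\quad\text{for all }a\le j\le N,\quad\text{with equality at }j=b.
\end{equation}
Two consequences follow. First, since $y_n$ is non-increasing, summation by parts gives
\[
\sum_{n=a}^b(h^nu_n-\lambda p_n)y_n\ge0.
\]
Second, $\sum_{n=b+1}^j(h^nu_n-\lambda p_n)\ge0$ for every $j>b$, so the next block has a weakly larger multiplier. Thus $\lambda_n$ is non-decreasing. Setting $\lambda_{-1}=0$ and using \eqref{dfeas},
\begin{align*}
\sum_{n=0}^Nh^nu_ny_n&\ge\sum_{n=0}^N\lambda_np_ny_n=\sum_{m=0}^N(\lambda_m-\lambda_{m-1})\sum_{n=m}^Np_ny_n\\
&\ge\sum_{m=0}^N(\lambda_m-\lambda_{m-1})u_m^2=\sum_{\text{blocks }[a,b]}\lambda_a\,(u_a^2-u_{b+1}^2)\\
&=\sum_{\text{blocks }[a,b]}(u_a+u_{b+1})\sum_{n=a}^bh^nu_n.
\end{align*}

\textit{Step 4: minimization block by block.} Apply Lemma \ref{l2} to $u_a,\dots,u_{b+1}$ and multiply by $h^a$:
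\[
c\,(u_a+u_{b+1})\sum_{n=a}^bh^nu_n\ge(1+h)\sum_{n=a}^bh^nu_nu_{n+1}+wh^au_a^2-wh^{b+1}u_{b+1}^2.
\]
Summed over the blocks, the terms containing $w$ telescope to $wu_0^2\ge0$. Together with Step 3, this proves \eqref{claim}.

\textit{Step 5: integration over progressions.} In terms of $S$ and $y$, \eqref{claim} reads
\[
(1+h)\sum_{n=0}^{N-1}h^nS(\theta h^n)S(\theta h^{n+1})\le c\sum_{n=0}^Nh^nS(\theta h^n)y(\theta h^n).
\]
Fix $\eta>0$ and integrate over $\theta\in[\eta,h\eta)$. Substituting $t=\theta h^n$ in the $n$th term gives
\[
(1+h)\int_\eta^{\eta h^N}S(t)S(ht)\,dt\le c\int_0^\infty S(t)y(t)\,dt.
\]
Let $N\to\infty$ and then $\eta\to0$. By Lemma \ref{l1} and \eqref{bench},
\begin{equation}\label{key}
L_h(F)\le c\,\big(2\mu-\CS(\M,F)\big).
\end{equation}
Finally, $\CS(\A_\infty,F)\ge\mu$ by Lemma \ref{l1}. Therefore
\begin{align*}
\CS(\bar\M,F)&\ge\tfrac{12}{25}\mu+\tfrac{13}{25}\big(2\mu-L_h(F)\big)\\
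&\ge\tfrac{38}{25}\mu-\tfrac{19}{25}\big(2\mu-\CS(\M,F)\big)=\tfrac{19}{25}\CS(\M,F).
\end{align*}
Taking the supremum over $\M$ completes the proof.
\end{proof}

\noindent\textit{\textbf{Construction of $h$, $c$ and $w$.}} Suppose that \eqref{key} holds for some pair $(h,c)$. Run $\A_h$ with probability $1/(2c-1)$ and the lottery otherwise. The terms in $\mu$ then cancel as above, and the guarantee is at least $c/(2c-1)$. The aim is therefore to make $c$ small. The number $w$ is a multiplier on the link between neighboring blocks. The form $A$ governs a block of length one, and the form $B$ governs a long block. Requiring both discriminants to vanish gives
\[
(1+h-c)^2=4hw(c-w),\qquad(h-1/h-c)^2=4w(h-1)(c-1-1/h).
\]
Numerically, the smallest $c$ allowed by these equations is about $1.461$, at $h$ close to $2.4$. The constants in the proof are nearby rational numbers.

\begin{remark}
\normalfont The ratio auction of \citet{hr14} corresponds to handicaps $2$ and $\infty$ with equal probability. Its guarantee is exactly $3/4$. Indeed, when both values equal $1$, it earns $\frac12\cdot\frac12+\frac12\cdot1=\frac34$, while $\OPT=1$. A larger handicap does better on this distribution. It does worse at some profiles of unequal values, but independence limits how often those profiles can occur relative to near ties.
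\end{remark}

\subsubsection{Reduction to Random Handicaps}
\begin{proposition}\label{p2}
For every mechanism $\M$ there is a distribution $H$ on $[1,\infty]$ such that
\[
\CS(\M_H,F)\ge\liminf_{\alpha\downarrow0}\frac{\CS(\M,F^\alpha)}{\alpha}\qquad\text{for all }F\in\mathcal{F}.
\]
In particular, $\rho(\M_H)\ge\rho(\M)$.
\end{proposition}
\begin{proof}
For $T>1$, average the allocation rule over bidders and over scales:
\[
\phi_T(t,s)=\frac{1}{\ln T}\int_{1/T}^1\frac{q_1(\alpha t,\alpha s)+q_2(\alpha s,\alpha t)}{2}\,\frac{d\alpha}{\alpha}.
\]
This function takes values in $[0,1]$ and is non-decreasing in $t$. It satisfies $\phi_T(t,s)+\phi_T(s,t)\le1$. Shifting the range of integration shows that
\begin{equation}\label{shift}
|\phi_T(\kappa t,\kappa s)-\phi_T(t,s)|\le\frac{|\ln\kappa|}{\ln T}\qquad\text{for all }\kappa>0.
\end{equation}
By \eqref{cs} and Fubini's theorem,
\begin{equation}\label{avg}
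2E\Big[\int_0^{v_1}\phi_T(t,v_2)\,dt\Big]=\frac1{\ln T}\int_{1/T}^1\frac{\CS(\M,F^\alpha)}{\alpha}\,\frac{d\alpha}{\alpha}.
\end{equation}

By Helly's selection theorem, there is a sequence $T_k\to\infty$ along which $\phi_{T_k}(\cdot,1)$ converges pointwise on $(0,\infty)$ to a non-decreasing function $\phi$. The sequence does not depend on $F$. By \eqref{shift}, $\phi_{T_k}(t,s)\to\phi(t/s)$ for all $t,s>0$. Hence $\phi(z)+\phi(1/z)\le1$ for all $z>0$, and so $\phi(z)\le\frac12$ for $z\le1$.

The function $x\mapsto2\phi(1/x)$ is thus non-increasing on $(1,\infty)$ with values in $[0,1]$. Let $H$ be the distribution on $[1,\infty]$ for which $\Pr(r>x)=2\phi(1/x)$ at every continuity point $x>1$ of this function.

Let $\psi(t,s)$ be the probability that a bidder with value $t>0$ wins in $\M_H$ against the value $s$. If $s=0$, then $\psi(t,s)=1$. If $s>0$ and $z=t/s$, then
\[
\psi(t,s)=\tfrac12\Pr(r>1/z)+\tfrac12\Pr(r<z).
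\]
Outside a countable set of $z$, this equals $\phi(z)$ when $z<1$, and it equals $1-\phi(1/z)\ge\phi(z)$ when $z>1$. Therefore $\psi(t,s)\ge\limsup_k\phi_{T_k}(t,s)$ for every $s\ge0$ and almost every $t>0$.

Since $\phi_{T_k}\le1$ and $\mu<\infty$, the reverse Fatou lemma gives
\[
\CS(\M_H,F)=2E\Big[\int_0^{v_1}\psi(t,v_2)\,dt\Big]\ge\limsup_k\,2E\Big[\int_0^{v_1}\phi_{T_k}(t,v_2)\,dt\Big].
\]
The right side of \eqref{avg} is an average of non-negative numbers, and its weight concentrates on arbitrarily small $\alpha$ as $T\to\infty$. This proves the inequality in the proposition. The last statement follows because
\[
\CS(\M,F^\alpha)\ge\rho(\M)\OPT(F^\alpha)=\alpha\,\rho(\M)\OPT(F).\qedhere
\]
\end{proof}

\subsubsection{Upper Bound on Surplus for $\bar F$}
\begin{proposition}\label{p3}
$\OPT(\bar F)\ge19.403515$, whereas $\CS(\A_r,\bar F)\le14.764$ for every $r\in[1,\infty]$.
\end{proposition}
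\begin{proof}
For the first claim, divide bids into the classes $[0,8]$, $(8,29]$, $(29,74]$ and $(74,\infty)$. Give the good to the bidder in the higher class, breaking ties with a fair coin. This rule is monotone, so \eqref{bench} applies.

On the intervals $(0,8)$, $(8,29)$, $(29,74)$ and $(74,187)$, the tail $S$ equals $1$, $0.159$, $0.051$ and $0.01$. On the same intervals, $y=2-Q_1-Q_2$ equals $1.159$, $0.21$, $0.061$ and $0.01$. Hence
\[
\int_0^\infty S(t)y(t)\,dt=9.272+0.70119+0.139995+0.0113=10.124485.
\]
Consumer surplus is $2\bar\mu-10.124485=19.403515$.

For the second claim, by Lemma \ref{l1} it suffices to show that $L_r(\bar F)\ge\bar\mu$ for every finite $r\ge1$. The function
\[
E[\min\{v_1,rv_2\}]=\sum_{k,l}f_kf_l\min\{x_k,rx_l\}
\]
is piecewise affine in $r\ge1$, with a kink at each ratio $x_k/x_l>1$. On a piece where it equals $a+br$,
\[
L_r(\bar F)=a+b+\frac ar+br\ge a+b+2\sqrt{ab}.
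\]
On the first piece, $a=\sum_{x_k\le x_l}f_kf_lx_k$ and $b=\sum_{x_k>x_l}f_kf_lx_l$. At the kink $x_k/x_l$, the intercept $a$ rises by $f_kf_lx_k$ and the slope $b$ falls by $f_kf_lx_l$. The seven pieces are listed below. The entries for $a$ and $b$ are exact, and the last column is rounded down.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|r|r|c}
\text{range of }r&\multicolumn{1}{c|}{a}&\multicolumn{1}{c|}{b}&a+b+2\sqrt{ab}\\ \hline
{[1,\ 187/74]}&7.399422&1.259824&14.765\\
{[187/74,\ 74/29]}&7.476092&1.229484&14.769\\
{[74/29,\ 29/8]}&7.803764&1.101072&14.767\\
{[29/8,\ 187/29]}&10.437776&0.374448&14.766\\
{[187/29,\ 74/8]}&10.639736&0.343128&14.804\\
{[74/8,\ 187/8]}&13.191330&0.067280&15.142\\
{[187/8,\ \infty)}&14.764000&0.000000&14.764
\end{array}
\]
Every entry in the last column is at least $\bar\mu=14.764$.
\end{proof}

\noindent\textit{\textbf{Construction of $\bar F$.}} All handicaps earn the same surplus as the lottery exactly when
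\[
E[\min\{v_1,rv_2\}]=\frac{\mu r}{1+r}\qquad\text{for all }r\ge1.
\]
The exponential distribution satisfies this indifference condition. For a distribution with finite support, the left side is piecewise affine, and it must lie above the curve on the right for the lottery to be the best handicap. I chose $\bar F$ so that the first four pieces are almost tangent to the curve, while $\OPT(\bar F)$ is as large as I could make it. The planner is then almost indifferent among the lottery, a handicap near $12/5$, and several other handicaps.

\medskip
The theorem now follows. Part (ii) is Proposition \ref{p1}. By Proposition \ref{p2}, $\rho^*=\sup_H\rho(\M_H)$, so Proposition \ref{p3} gives
\[
\rho^*\le\frac{14.764}{19.403515}<0.7609.
\]
This is part (iii). For part (i), the set of distributions on $[1,\infty]$ is weakly compact, and $H\mapsto\CS(\M_H,F)$ is continuous for each $F$ by Lemma \ref{l1}. Hence $H\mapsto\rho(\M_H)$ is upper semicontinuous and attains its supremum.\qed

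\section{Discussion and Extension}\label{s4}
\subsection{Cost of asymmetry}
Suppose that the two values may have different distributions. Nature can then use point masses, and the benchmark becomes $\max\{v_1,v_2\}$ at every profile. The optimal guarantee falls to $2/3$, by an argument that goes back to \citet{hr08}; see also \citet{ess}. With i.i.d.\ standard exponential values, every mechanism earns at most $1$, while $E[\max\{v_1,v_2\}]=3/2$. Conversely, running $\A_1$ with probability $1/3$ and the lottery otherwise earns at least $\frac23\max\{v_1,v_2\}$ at every profile. By Theorem \ref{t1}, knowing that the distributions coincide is worth between $0.093$ and $0.095$ in guarantee.

\subsection{Strong duality}
The upper bound used one distribution with an unknown scale. Finite mixtures of such distributions give the exact value.
\begin{corollary}
\[
\rho^*=\inf\ \max_{r\in[1,\infty]}\ \sum_{j=1}^m\omega_j\frac{\CS(\A_r,F_j)}{\OPT(F_j)},
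\]
where the infimum is over all $m$, all $F_1,\dots,F_m\in\mathcal{F}$ and all probability vectors $\omega$.
\end{corollary}
\begin{proof}
Consider the zero-sum game in which the planner chooses $H$ and Nature chooses a finitely supported mixture over $\mathcal{F}$. The payoff is the expectation of $\CS(\M_H,F)/\OPT(F)$. Both strategy sets are convex, and the payoff is affine in each strategy. The planner's set is compact, and the payoff is continuous in $H$. Under these conditions, the maxmin and minmax values coincide \citep{fan}. The maxmin value is $\rho^*$ by Theorem \ref{t1}(i).
\end{proof}

\subsection{Knowing an upper bound}
The impossibility result depends neither on unbounded values nor on atoms.
\begin{corollary}
If the planner knows that $F$ is supported in $[0,1]$ and has a density, then the optimal guarantee still lies in $[0.76,\,0.7609)$.
\end{corollary}
\begin{proof}
The lower bound is Proposition \ref{p1}. For the upper bound, let $F_\eta$ be obtained by multiplying a draw from $\bar F$ by an independent uniform factor in $[1-\eta,1]$. For every $r$, $L_r(F_\eta)\ge(1-\eta)L_r(\bar F)\ge(1-\eta)\bar\mu$, and so $\CS(\A_r,F_\eta)\le(1+\eta)\bar\mu$.

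For small $\eta$, the perturbation leaves each value in its class from the proof of Proposition \ref{p3}. A bidder's utility is $1$-Lipschitz in her own value, so $\OPT(F_\eta)\ge19.403515-2\eta\bar\mu$. The ratio of the two bounds is below $0.7609$ when $\eta$ is small. Since $F_\eta^\alpha$ is supported in $[0,1]$ for all small $\alpha$, Proposition \ref{p2} extends the bound to every mechanism.
\end{proof}

\subsection{Beyond independent values}
Suppose that values are i.i.d.\ only conditional on a state that the planner does not observe. Proposition \ref{p1} applies in each state. Hence $\bar\M$ earns at least $76\%$ of what a planner who observed the state could earn.

\section{Concluding Remarks}\label{s5}
With two i.i.d.\ bidders and wasteful payments, a second-price auction with a random handicap is the best dominant-strategy mechanism for a planner who does not know the value distribution. Its guarantee lies between $0.7600$ and $0.7609$. Two questions remain. The first is the exact optimal distribution of the handicap, which would close the remaining gap. The second is the optimal guarantee with three or more bidders. There the other bids carry information about the shape of the distribution as well as its scale, so a scale-free mechanism is no longer described by a function of a single ratio.

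\end{document}
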